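\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsfonts,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\mS{\mathbb{S}}
\def\mT{\mathbb{T}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\ga{\mathfrak{a}}
\def\s{\sigma}
\def\bs{\overline{\sigma}}
\def\vp{\varphi}
\def\Aut{{\rm Aut}}
\def\End{{\rm End}}
\def\Inn{{\rm Inn}}
\def\GL{{\rm GL}}

\begin{document}

\title{The group of automorphisms of the algebra of one-sided inverses:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mS_n$ be the $n$'th tensor power of the algebra $K\langle x,y\,|\,yx=1\rangle$, and let $G_n$ be its group of automorphisms. A theorem of Bavula states that
$$G_n=S_n\ltimes\mT^n\ltimes\Inn(\mS_n),$$
the factors being the permutations of the indices, the rescalings of the generators and the inner automorphisms. We give a short, self-contained proof, valid over any field and uniform in $n$. An automorphism is conjugation by a linear bijection of the polynomial algebra, and the theorem is read off from one formula for this bijection on the multiples of a suitable monomial. The proof uses no prime ideals, no index of linear maps and no membership criterion for $\mS_n$.

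$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Preliminaries on the $\mS_n$-module $P_n$.
\item The group $\Aut_{K-{\rm alg}}(\mS_n)$.
\item The groups $G_1$ and $G_n'$.
\end{enumerate}
\end{abstract}

\section{Introduction}

In this paper, $K$ is a field of any characteristic; $\N:=\{0,1,\ldots\}$; modules are left modules; $R^*$ is the group of units of a ring or monoid $R$; and
$$P_n:=K[x_1,\ldots,x_n]\subset L_n:=K[x_1^{\pm1},\ldots,x_n^{\pm1}],\qquad n\geq 1.$$

\medskip

{\it Definition}, \cite{alg}. The {\em algebra of one-sided inverses} $\mS_n$ is the $K$-algebra with generators $x_1,\ldots,x_n,y_1,\ldots,y_n$ and the following relations: $y_ix_i=1$ for all $i$, and generators with different indices commute.

\medskip

The group $G_n:=\Aut_{K-{\rm alg}}(\mS_n)$ contains the group $\Inn(\mS_n)$ of inner automorphisms $\omega_u:a\mapsto uau^{-1}$, $u\in\mS_n^*$. It also contains the semi-direct product $S_n\ltimes\mT^n$ of the symmetric group and the torus $\mT^n\simeq K^{*n}$, which consists of the automorphisms
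\begin{equation}\label{mon}
x_i\mapsto\lambda_ix_{\tau(i)},\quad y_i\mapsto\lambda_i^{-1}y_{\tau(i)}\qquad(\tau\in S_n,\ \lambda_1,\ldots,\lambda_n\in K^*).
\end{equation}
Our purpose is to give a simple proof of the main result of Bavula's paper \cite{aut}. It is Theorem 5.1 there, stated in characteristic zero.
\begin{itemize}
\item (Theorem \ref{main}) $G_n=S_n\ltimes\mT^n\ltimes\Inn(\mS_n)$.
\end{itemize}

{\bf The structure of the proof}. An automorphism $\s\in G_n$ induces an automorphism $\bs$ of $L_n$, the largest commutative factor algebra of $\mS_n$. Moreover, $\mS_n$ acts faithfully on $P_n$, and $\s$ is conjugation by a linear bijection $\vp:P_n\to P_n$. Put $z:=x_1\cdots x_n$ and $w:=y_1\cdots y_n$. The maps $\vp$ and $\bs$ are related as follows.
\begin{itemize}
\item (Proposition \ref{key}) {\em There are $N\in\N$ and $0\neq f\in P_n$ such that $\vp(z^Np)=f\,\bs(p)$ for all $p\in P_n$.}
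\end{itemize}
Both halves of the theorem come from this formula. Its left side is always a polynomial, so the Laurent monomials $\bs(x_i)$ have no negative exponents. The same is true for $\s^{-1}$, and so $\bs$ merely permutes and rescales the variables. If $\bs$ is the identity then the formula says that $\vp z^N=f$. Since $w^Nz^N=1$, this equation can be solved for $\vp$ inside the algebra: $\vp=\s(w^N)f$.

\medskip

{\bf Earlier work}. The algebra $\mS_1$ and its matrix units go back to Jacobson \cite{Jac}. Generators of $G_1$ were found by Gerritzen \cite{Ger}, and another treatment of $G_1$ is due to Alahmedi, Alsulami, Jain and Zelmanov \cite{AAJZ}. For $n\geq2$, the only proof of the theorem known to us is that of \cite{aut}; the sequel \cite{aut2} starts from the theorem and finds generators of $G_n$. Related rigidity results for Toeplitz $C^*$-algebras are in Chirvasitu's paper \cite{Chi}.

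The proof in \cite{aut} has three stages. First, $G_1$ is computed by means of the index of linear maps and a rigidity theorem (Theorems 3.7 and 4.1 there). Second, the classification of the height one primes $\mathfrak{p}_1,\ldots,\mathfrak{p}_n$ of $\mS_n$ from \cite{alg}, together with the case $n=1$ over a field of rational functions, reduces the problem to automorphisms that fix $x_i$ and $y_i$ modulo $\mathfrak{p}_i$. Third, a membership criterion (Theorem 6.2 there) shows that $\vp\in\mS_n$ by constructing its $2^n$ components in a downward induction. Proposition \ref{key} replaces all three stages.

We keep Bavula's framework. The homomorphism $\s\mapsto\bs$, the map $\vp$ and the other facts of Section \ref{PREL} are from \cite{alg,aut}, and we prove them directly. Proposition \ref{key} also has a forerunner: the first step of the induction just mentioned notes that, given the congruences modulo the $\mathfrak{p}_i$, the map $\vp$ commutes with the $x_i$ on an ideal $z^NP_n$. Two things are added here. A twisted form of this property holds for {\em every} automorphism, with no preparation. And this property alone gives the theorem, so the rest of the induction is not needed.

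\medskip

The whole proof is contained in Sections \ref{PREL} and \ref{AUT}. For completeness, Section \ref{SUB} derives the two statements that accompany the theorem in \cite{aut}.
\begin{itemize}
\item (Corollary \ref{one}) $G_1\simeq\mT^1\ltimes\GL_\infty(K)$.
\item (Corollary \ref{sub}) $G_n\supseteq G_n'\simeq S_n\ltimes\mT^n\ltimes\underbrace{\GL_\infty(K)\ltimes\cdots\ltimes\GL_\infty(K)}_{2^n-1\ {\rm times}}$.
\end{itemize}
Iterated semi-direct products are bracketed from the right.

\section{Preliminaries on the $\mS_n$-module $P_n$}\label{PREL}

This section fixes notation and proves the few known facts that we need.

We use multi-indices: $x^\alpha:=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$, $|\alpha|:=\alpha_1+\cdots+\alpha_n$, and $e_1,\ldots,e_n$ is the standard basis of $\Z^n$. Recall that $z=x_1\cdots x_n$ and $w=y_1\cdots y_n$.

\medskip

{\bf The homomorphism $\xi$}. If all the generators are made to commute, the presentation of $\mS_n$ becomes a presentation of $L_n$. So the kernel $\ga_n$ of the epimorphism
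$$\mS_n\to L_n,\quad a\mapsto\overline{a},\qquad \overline{x_i}=x_i,\quad\overline{y_i}=x_i^{-1},$$
is the ideal generated by all the commutators $ab-ba$. Every automorphism preserves this ideal, and we obtain a group homomorphism
$$\xi:G_n\to\Aut_{K-{\rm alg}}(L_n),\quad\s\mapsto\bs,\qquad\bs(\overline{a}):=\overline{\s(a)}.$$
The subalgebra of $\mS_n$ generated by $x_1,\ldots,x_n$ maps isomorphically onto $P_n\subset L_n$, and we identify it with $P_n$. By the defining relations, each $a\in\mS_n$ is a finite sum
\begin{equation}\label{sum}
a=\sum_{\beta\in\N^n}p_\beta y^\beta,\qquad p_\beta\in P_n.
\end{equation}

{\bf The module $P_n$}. The linear maps on $P_n$ given by
$$x_i*x^\alpha:=x^{\alpha+e_i},\qquad y_i*x^\alpha:=\begin{cases}x^{\alpha-e_i}&\text{if }\alpha_i>0,\\0&\text{if }\alpha_i=0,\end{cases}$$
satisfy the defining relations of $\mS_n$, and so make $P_n$ an $\mS_n$-module. The subalgebra $P_n$ acts by multiplication.

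\begin{lemma}\label{mod}
\begin{enumerate}
\item The $\mS_n$-module $P_n$ is faithful and simple.
\item Let $a\in\mS_n$. If $N$ is large enough then $a*g=\overline{a}\,g$ for all $g\in z^NP_n$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Let $a\neq0$ be written as in (\ref{sum}), and choose $\beta$ with $p_\beta\neq0$ and $|\beta|$ least. Then $a*x^\beta=p_\beta\neq0$, so the module is faithful. Let $0\neq p\in P_n$, and let $\lambda x^\beta$ be a nonzero term of $p$ with $|\beta|$ greatest. Then $y^\beta*p=\lambda$. Since $1$ generates the module, it is simple.

2. By linearity we may assume that $a=x^\alpha y^\beta$. Then any $N\geq\max_i\beta_i$ will do. $\Box$

\medskip

From now on we regard $\mS_n$ as a subalgebra of $\End_K(P_n)$. The next lemma is Theorem 3.2 of \cite{aut}, and the formula for $\vp$ in its proof appears in Section 5 of that paper.

\begin{lemma}\label{conj}
For each $\s\in G_n$ there is a linear bijection $\vp:P_n\to P_n$ such that $\vp a=\s(a)\vp$ for all $a\in\mS_n$.
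\end{lemma}

{\it Proof}. The element $E:=\prod_{i=1}^n(1-x_iy_i)$ satisfies $y_iE=0$ for all $i$, and $E\neq0$ since $E*1=1$. By faithfulness, there is a nonzero $v\in\s(E)*P_n$. Then $\s(y_i)*v=0$ for all $i$. Define
$$\vp(p):=\s(p)*v,\qquad p\in P_n.$$
For any $b=\sum p_\beta y^\beta\in\mS_n$ we have $b*1=p_0$ and $\s(b)*v=\s(p_0)*v$, so $\vp(b*1)=\s(b)*v$. Taking $b=ap$ gives $\vp(a*p)=\s(a)*\vp(p)$. Since $\s$ is onto, it follows that both the kernel and the image of $\vp$ are submodules of the simple module $P_n$. As $\vp(1)=v\neq0$, the map $\vp$ is bijective. $\Box$

\section{The group $\Aut_{K-{\rm alg}}(\mS_n)$}\label{AUT}

We now prove the formula that links $\vp$ with $\bs$, and deduce the theorem from it.

\begin{proposition}\label{key}
Let $\s\in G_n$, and let $\vp:P_n\to P_n$ be any linear bijection with $\vp a=\s(a)\vp$ for all $a\in\mS_n$. Then there are $N\in\N$ and $0\neq f\in P_n$ such that, in the algebra $L_n$,
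\begin{equation}\label{form}
\vp(z^Np)=f\,\bs(p)\quad\text{for all }p\in P_n.
\end{equation}
\end{proposition}

{\it Proof}. Write $\bs(x_i)=q_i^{-1}r_i$, where $q_i,r_i\in P_n$ and $q_i$ is a monomial, and put
$$a_i:=\s^{-1}(q_i)\,x_i-\s^{-1}(r_i)\in\mS_n,\qquad i=1,\ldots,n.$$
Then $\bs(\overline{a_i})=q_i\bs(x_i)-r_i=0$, and so $\overline{a_i}=0$. By Lemma \ref{mod}.(2), there is $N$ such that $a_1,\ldots,a_n$ annihilate $z^NP_n$. Since $\vp\,\s^{-1}(b)=b\,\vp$ for all $b\in\mS_n$, every $g\in z^NP_n$ satisfies
$$0=\vp(a_i*g)=q_i\,\vp(x_ig)-r_i\,\vp(g),\qquad\text{that is,}\qquad\vp(x_ig)=\bs(x_i)\,\vp(g).$$
Starting from $g=z^N$ and iterating, we obtain (\ref{form}) for all monomials $p$, with $f:=\vp(z^N)\neq0$. The general case follows by linearity. $\Box$

\begin{theorem}\label{main}
$G_n=S_n\ltimes\mT^n\ltimes\Inn(\mS_n)$.
\end{theorem}

{\it Proof}. Let $\s\in G_n$. Choose $\vp$ by Lemma \ref{conj}, and then $N$ and $f$ by Proposition \ref{key}.

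{\it Step 1: $\xi(G_n)=\xi(S_n\ltimes\mT^n)$}. The element $\bs(x_i)$ is a unit of $L_n$, so $\bs(x_i)=\lambda_ix^{\alpha(i)}$ for some $\lambda_i\in K^*$ and $\alpha(i)\in\Z^n$. By (\ref{form}) with $p=x_i^k$, the product $fx^{k\alpha(i)}$ is a polynomial for every $k\in\N$. As $f\neq0$, this forces $\alpha(i)\in\N^n$.

The same argument applies to $\s^{-1}$. Hence the equality $x_j=\bs(\bs^{-1}(x_j))$ expresses $e_j$ as a linear combination of $\alpha(1),\ldots,\alpha(n)\in\N^n$ with coefficients in $\N$. Since $|e_j|=1$, one of these vectors equals $e_j$. This holds for every $j$, so $\alpha(1),\ldots,\alpha(n)$ is a permutation of $e_1,\ldots,e_n$. Thus $\bs$ is induced by an automorphism of the form (\ref{mon}).

{\it Step 2: $\ker(\xi)=\Inn(\mS_n)$}. Inner automorphisms lie in $\ker(\xi)$ because $L_n$ is commutative. Conversely, suppose that $\bs$ is the identity. Then (\ref{form}) is the equality $\vp z^N=f$ in $\End_K(P_n)$. Since $w^Nz^N=1$,
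$$\vp=\vp\,w^Nz^N=\s(w^N)\,\vp\,z^N=\s(w^N)\,f\in\mS_n.$$
The same argument for the pair $\s^{-1}$, $\vp^{-1}$ gives $\vp^{-1}\in\mS_n$. Therefore $\vp\in\mS_n^*$ and $\s=\omega_\vp$.

Finally, (\ref{mon}) shows that $\xi$ is injective on $S_n\ltimes\mT^n$. By Steps 1 and 2, this subgroup is a complement to the normal subgroup $\Inn(\mS_n)$ of $G_n$. As $S_n$ normalizes $\mT^n$, the theorem follows. $\Box$

\section{The groups $G_1$ and $G_n'$}\label{SUB}

This section is not used in the proof of Theorem \ref{main}. It recovers Theorem 4.1 and Lemma 7.8 of \cite{aut}. The first proof below replaces the index computation of \cite{aut} by a comparison of codimensions. The second is a condensed form of the filtration argument in Section 7 of that paper.

Let $M_\infty(K)$ be the algebra (without 1) of $\N\times\N$ matrices with finitely many nonzero entries, and let $\GL_\infty(K):=(1+M_\infty(K))^*$. In $\mS_1=K\langle x,y\,|\,yx=1\rangle$, the ideal $F:=\ga_1$ is generated by $E=1-xy$. Since $yE=Ex=0$, it is spanned by the elements $E_{kl}:=x^kEy^l$, $k,l\in\N$. These act as matrix units, $E_{kl}*x^m=\delta_{lm}x^k$, and so $F\simeq M_\infty(K)$.

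The centre of $\mS_n$ is $K$. Indeed, if $c$ is central then $c*1$ is killed by all the $y_i$, so it is a scalar $\lambda$, and $c*p=p\,(c*1)=\lambda p$ for all $p\in P_n$. Therefore the homomorphism
\begin{equation}\label{inj}
(1+\ga_n)^*\to\Inn(\mS_n),\quad u\mapsto\omega_u,
\end{equation}
is injective.

\begin{corollary}\label{one}
$G_1\simeq\mT^1\ltimes\GL_\infty(K)$.
\end{corollary}

{\it Proof}. By Theorem \ref{main}, it suffices to show that (\ref{inj}) is onto for $n=1$. Let $u\in\mS_1^*$. Then $\overline{u}=\lambda x^d$ with $\lambda\in K^*$ and $d\in\Z$. By Lemma \ref{mod}.(2), the linear bijection $u$ of $P_1$ maps $x^NP_1$ onto $x^{N+d}P_1$ for large $N$. These subspaces must have the same codimension, so $d=0$. Thus $\lambda^{-1}u\in(1+F)^*$, and $\omega_u=\omega_{\lambda^{-1}u}$. $\Box$

\begin{corollary}\label{sub}
The group $G_n$ contains a subgroup $G_n'=S_n\ltimes\mT^n\ltimes{\cal M}_n$, where ${\cal M}_n\subseteq\Inn(\mS_n)$ is an iterated semi-direct product of $2^n-1$ copies of $\GL_\infty(K)$.
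\end{corollary}

{\it Proof}. For a non-empty subset $I$ of $\{1,\ldots,n\}$, let $F(I)\subseteq\mS_n=\mS_1^{\otimes n}$ be the tensor product with the factor $F$ in the places $i\in I$ and the factor $K$ elsewhere. It has a basis of matrix units indexed by the countably infinite set $\N^I$, so $F(I)\simeq M_\infty(K)$. The sum of the $F(I)$ is direct because $K\cap F=0$, and $F(I)F(I')\subseteq F(I\cup I')$.

List the non-empty subsets as $I_1,\ldots,I_m$, $m=2^n-1$, in order of non-decreasing size. Put $J_k:=\bigoplus_{l\geq k}F(I_l)\subseteq\ga_n$, so that $J_{m+1}=0$. Then $J_k$ is an algebra (without 1), and it is the direct sum of its subalgebra $F(I_k)$ and its ideal $J_{k+1}$. The projection onto $F(I_k)$ is therefore a split algebra epimorphism, which gives
$$(1+J_k)^*=(1+F(I_k))^*\ltimes(1+J_{k+1})^*\simeq\GL_\infty(K)\ltimes(1+J_{k+1})^*,\qquad k=1,\ldots,m.$$
Let ${\cal M}_n$ be the image of $(1+J_1)^*$ under the injection (\ref{inj}). The automorphisms (\ref{mon}) preserve $J_1$, and hence normalize ${\cal M}_n$. The result now follows from Theorem \ref{main}. $\Box$

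\end{document}
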